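\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sL}{\mathsf L}
\newcommand{\tL}{\tilde{\mathsf L}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title[Super Jack--Laurent polynomials at algebraic parameters]{Super Jack--Laurent polynomials at algebraic and rational values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum integrals of the deformed Calogero--Moser--Sutherland problem of type $\mathfrak{gl}(n,m)$ act on quasi-invariant Laurent polynomials. We determine this action for every complex parameter $k\notin\mathbb Q_{\ge0}$. On each generalised eigenspace, of finite or infinite dimension, the integrals generate a tensor power of the algebra of dual numbers. The eigenspace is a free module over this algebra, of rank one if its dimension is finite. This was known for transcendental $k$. We also find for which $k\notin\mathbb Q_{\ge0}$ the deformed power sums generate the quasi-invariants. For each positive rational $k$ the description fails for some $n,m$.
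\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The trigonometric Calogero--Moser--Sutherland (CMS) operator of type $A_{n-1}$ lies in a large commutative algebra of differential operators, its quantum integrals \cite{OP}. For generic values of the parameter this algebra acts on symmetric Laurent polynomials with simple spectrum, and Jack polynomials form an eigenbasis.

We study the deformation of this picture attached to the Lie superalgebra $\mathfrak{gl}(n,m)$ \cite{Deformed}. Fix integers $n,m\ge0$ and a complex number $k\ne0$. Put $k_i=1$ for $1\le i\le n$ and $k_i=k$ for $n<i\le n+m$, and let $w_i=k/k_i$, $d_i=k_ix_i\,\partial/\partial x_i$. The deformed CMS operator is
\begin{equation}\label{L2}
\mathcal L_2=\sum_i\frac{d_i^2}{k_i}-\frac1k\sum_{i<j}w_iw_j\frac{x_i+x_j}{x_i-x_j}(d_i-d_j).
\end{equation}
Its algebra of integrals $\cD=\cD_{n,m}$ acts on the algebra $\Lambda=\Lambda^\pm_{n,m}$ of quasi-invariants. These are the $f\in\mathbb C[x_1^{\pm1},\dots,x_{n+m}^{\pm1}]^{S_n\times S_m}$ such that $(d_i-d_j)f$ vanishes on $x_i=x_j$ whenever $i\le n<j$. Examples are the deformed power sums $p_s=\sum_ix_i^s/k_i$, $s\in\mathbb Z$.

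A weight $\chi=(a_1,\dots,a_n\mid b_1,\dots,b_m)\in\mathbb Z^{n+m}$ is \emph{dominant} if $a$ and $b$ are non-increasing. It defines a character $\theta_\chi$ of $\cD$ through the Harish-Chandra homomorphism. Dominant weights with the same character are called \emph{equivalent}. For an equivalence class $E$ we write $\theta_E$ for this character and $\Lambda(E)$ for its generalised eigenspace. For an odd positive root $\alpha=\varepsilon_i-\varepsilon_{n+j}$ put
$$
l^-_\alpha(\chi)=a_i-j+1-k(b_j+n-i),\qquad l^+_\alpha(\chi)=l^-_\alpha(\chi)-1-k .
$$
In the notation of \cite{Se}, $l^\pm_\alpha(\chi)=(\chi+\rho,\alpha)\mp\frac12(\alpha,\alpha)$. Let $r^\pm(\chi)$ be the number of $\alpha$ with $l^\pm_\alpha(\chi)=0$. The weight $\chi$ is \emph{regular} if $r^+(\chi)=0$. Finally, let $\mathfrak A_r=\mathbb C[\varepsilon]^{\otimes r}$, where $\varepsilon^2=0$.

For $k\notin\mathbb Q$, Sergeev \cite[Theorem 1.1]{Se} proved that the spaces $\Lambda(E)$ are labelled by the regular weights $\chi$ and have dimension $2^r$ with $r=r^-(\chi)$, and that the $p_s$ generate $\Lambda$. For \emph{transcendental} $k$ he proved that $\cD$ acts on $\Lambda(E)$ through the regular representation of $\mathfrak A_r$. He deduced this from a theorem of Sergeev and Veselov in infinitely many variables \cite[Theorem 4.1]{Special}, and asked for a direct proof based on the Moser matrix. The spectral decomposition itself exists for all $k\neq0$ \cite{Symmetric}. In the same paper the finite-dimensional generalised eigenspaces at $k=-1/2$ are related to projective $\mathfrak{gl}(n,2m)$-modules, and their dimensions are found.

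For irrational $k$ the transcendence assumption comes from one determinant in \cite{Special}, and Lemma \ref{adm} below avoids it. Rational $k$ presents more serious difficulties. The results of \cite{Special} are not available, the classes can be infinite, and the power sums need not generate $\Lambda$. We call $k$ \emph{special} if
$$
k=-p/q\quad\text{with integers }1\le p\le m,\ 1\le q\le n .
$$
These are the negative special values of \cite{Orbits}, where it is shown that they are exactly the values for which the super Weyl groupoid has infinite orbits. Our main result is the following.

\begin{thm}\label{main}
Let $k\in\mathbb C\setminus\mathbb Q_{\ge0}$.

$1)$ We have $\Lambda=\bigoplus_E\Lambda(E)$. The space $\Lambda(E)$ is finite-dimensional if and only if $E$ contains a regular weight $\chi$. This weight is then unique and $\dim\Lambda(E)=2^{r^-(\chi)}$. Infinite-dimensional summands occur if and only if $k$ is special.

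$2)$ Let $E$ be any class and $r=\max_{\chi\in E}(r^-(\chi)-r^+(\chi))$. The image of $\cD$ in $\operatorname{End}\Lambda(E)$ is isomorphic to $\mathfrak A_r$, and $\Lambda(E)$ is a free $\mathfrak A_r$-module. It is the regular representation if it is finite-dimensional, and a direct sum of countably many copies of the regular representation otherwise.

$3)$ The deformed power sums generate $\Lambda$ if and only if $k$ is not special.

On the other hand, for every positive rational $k$ there are $n,m$ for which $\Lambda$ has a generalised eigenspace of dimension $3$.
\end{thm}

Thus the whole of \cite[Theorem 1.1]{Se} holds for all non-special $k\notin\mathbb Q_{\ge0}$, and for special $k$ the infinite-dimensional eigenspaces are described as well. The proof stays in $n+m$ variables and starts from the Moser matrix.

Section 2 derives commutation relations between the integrals and $p_{\pm1}$. The use of the resolvent of a Lax matrix follows Nazarov and Sklyanin \cite{NS}, and the relations are of the kind known for the affine Yangian of $\mathfrak{gl}_1$ \cite{SchV,Ts}. Section 3 describes the classes by means of the polygonal lines of \cite{Se}, which for rational $k$ have to be viewed on a cylinder. Section 4 deforms the problem so that its spectrum becomes simple, and proves a Pieri formula.

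Sections 5 and 6 compare different eigenspaces. The idea of combining a one-parameter deformation with box-by-box translation operators is taken from \cite{Special}. The induction in Proposition \ref{reg} is modelled on Brundan's algorithm for $\mathfrak{gl}(n,m)$ \cite{Br}.

\section{Moser matrix and commutation relations}

In this section $k\ne0$ is arbitrary. Consider the matrices $L$ and $M$ with entries
$$
L_{ij}=\frac{w_jx_i}{x_i-x_j},\quad M_{ij}=\frac{2w_jx_ix_j}{(x_i-x_j)^2}\quad(i\ne j),
$$
$$
L_{ii}=d_i-\sum_{j\ne i}L_{ij},\qquad M_{ii}=-\sum_{j\ne i}M_{ij}.
$$
Let $e$ be the column of ones and $e^*$ the row $(1/k_i)$. Then $Me=0$ and $e^*M=0$. By definition, $\cD$ is the unital algebra generated by the operators $\mathcal L_s=e^*L^se$. For $s=2$ this is (\ref{L2}). Our proofs rely on the following result.

\begin{thm}[{\cite[Section 2]{Symmetric}}]\label{known}
For every $k\ne0$ the algebra $\cD$ is commutative and preserves $\Lambda$, and $\dim\cD f<\infty$ for all $f\in\Lambda$. Moreover $[L,\mathcal L_2-M]=0$, where $\mathcal L_2$ stands for a scalar matrix.
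\end{thm}

Put $\nu=kn+m=\sum_iw_i$ and
$$
\sL=L+\nu,\qquad \tL=\sL-kee^*,\qquad X=\operatorname{diag}(x_1,\dots,x_{n+m}).
$$

\begin{lemma}\label{matrix}
We have $[\sL,p_s]=sX^s$ and
$$
\sL X=X(\tL+1+k),\qquad[\mathcal L_2-M,X]=X(2\tL+1+k-\nu).
$$
\end{lemma}

\begin{proof}
The first relation is clear. The second follows from $L_{ij}x_j=x_i(L_{ij}-w_j)$ for $i\ne j$, from $L_{ii}x_i=x_i(L_{ii}+k_i)$, and from $k_i+w_i=1+k$. By (\ref{L2}),
$$
[\mathcal L_2,x_i]=x_i\Big(2d_i+k_i-\sum_{j\ne i}w_j\frac{x_i+x_j}{x_i-x_j}\Big)=(2L_{ii}+\nu-1-k)x_i .
$$
Also $-[M,X]_{ij}=2L_{ij}x_j$ for $i\ne j$. Hence $[\mathcal L_2-M,X]=(2\sL-\nu-1-k)X$, which gives the third relation.
\end{proof}

Define power series in $u^{-1}$ by
$$
R(u)=1+ke^*(u-\sL)^{-1}e,\qquad\Psi(u)=\frac{R(u+1+k)-R(u)}{k(1+k)R(u)} .
$$
For $k=-1$ we take the limit $\Psi=R'/(kR)$. The coefficients of both series lie in $\cD$, and those of $R$ generate it. For an operator $T$ put $\delta(T)=\frac12\big([\mathcal L_2,T]-(1+k-\nu)T\big)$, and let
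$$
g(u)=1+\frac{k}{u(u-1-k)}=\frac{(u-1)(u-k)}{u(u-1-k)} .
$$

\begin{proposition}\label{rel}
The following identities hold:
\begin{align}
R(u)\,p_1\,R(u)^{-1}&=g(u-\delta)\,p_1,\label{r1}\\
R(\nu-u)^{-1}p_{-1}R(\nu-u)&=g(u-\delta)\,p_{-1},\label{r2}\\
[(u-\delta)^{-1}p_1,\,p_{-1}]&=\Psi(u).\label{r3}
\end{align}
\end{proposition}

\begin{proof}
For any matrix $Y$ we have $[\mathcal L_2,e^*Ye]=e^*[\mathcal L_2-M,Y]e$. Since $\mathcal L_2-M$ commutes with $\tL$, Lemma \ref{matrix} gives $\delta^s(p_1)=e^*X\tL^se$. Put $G(u)=(u-\sL)^{-1}$ and $\tilde G(u)=(u-\tL)^{-1}$. From $(u-\tL)G(u)e=eR(u)$ and Lemma \ref{matrix} we get
\begin{equation}\label{G}
G(u)e=\tilde G(u)eR(u),\qquad G(u)X=X\tilde G(u-1-k).
\end{equation}
Therefore
$$
[R(u),p_1]=ke^*G(u)XG(u)e=ke^*X\tilde G(u-1-k)\tilde G(u)e\,R(u),
$$
which is (\ref{r1}).

The substitution $x_i\mapsto x_i^{-1}$ fixes $\mathcal L_2$ and sends $\sL$ to $\nu-\tL$. So it sends $R(u)$ to $1-ke^*\tilde G(\nu-u)e$, which equals $R(\nu-u)^{-1}$ by (\ref{G}). Hence it turns (\ref{r1}) into (\ref{r2}).

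The left side of (\ref{r3}) is
$$
[e^*X\tilde G(u)e,p_{-1}]=-e^*X\tilde G(u)X^{-1}\tilde G(u)e=-e^*G(u+1+k)G(u)e\,R(u)^{-1}.
$$
By the resolvent identity this equals $\Psi(u)$.
\end{proof}

Let $\tilde\Lambda\subset\Lambda$ be the subalgebra generated by the $p_s$. The next fact is known \cite{Dunkl}, and we include the short proof.

\begin{lemma}\label{tilde}
The algebra $\cD$ preserves $\tilde\Lambda$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the columns of functions $fX^le$ with $f\in\tilde\Lambda$, $l\in\mathbb Z$. Then $e^*U\subset\tilde\Lambda$, and $U$ is stable under $X^{\pm1}$ and $ee^*$. Applied to the constant column, $\sL$ gives $\nu e$. The second relation of Lemma \ref{matrix} and induction on $|l|$ show that $\sL X^le\in U$. The first relation then gives $\sL U\subset U$.
\end{proof}

\section{Lattice paths and equivalence classes}

The character $\theta_\chi$ is obtained by replacing $d_i$ by $k_i\chi_i$, and $x_i/(x_i-x_j)$ by $1$ for $i<j$ and by $0$ for $i>j$. This makes $\sL$ upper triangular and $\tL$ lower triangular, and turns $R(u)$ into $\det(u-\tL)/\det(u-\sL)$. Hence $\theta_\chi(R(u))=R_a(u)\hat R_b(u)$, where
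$$
R_a(u)=\prod_{i=1}^n\frac{u-\lambda_i}{u-\lambda_i-k},\qquad\hat R_b(u)=\prod_{j=1}^m\frac{u-\mu_j}{u-\mu_j-1},
$$
$$
\lambda_i=a_i+k(i-1),\qquad\mu_j=j-1+k(b_j+n).
$$
For $\alpha=\varepsilon_i-\varepsilon_{n+j}$ we have
\begin{equation}\label{lpm}
l^-_\alpha=\lambda_i+k-\mu_j,\qquad l^+_\alpha=\lambda_i-\mu_j-1 .
\end{equation}
A periodic rational function is constant, so the functions $(u-\lambda)/(u-\lambda-k)$, $\lambda\in\mathbb C$, are multiplicatively independent. Thus $R_a$ determines the multiset $\{\lambda_i\}$. Likewise $\hat R_b$ determines $\{\mu_j\}$.

From now on $k\notin\mathbb Q_{\ge0}$. Put $\kappa=-k$ if $k$ is rational and $\kappa=\sqrt2$ otherwise. A point $(x,y)$ of the plane has \emph{position} $x-\kappa y$, and a lattice point has \emph{content} $x+ky$. Two lattice points have equal contents exactly when they have equal positions. We use this to identify $\mathbb Z+k\mathbb Z$ with $\mathbb Z+\kappa\mathbb Z\subset\mathbb R$. Then the $\lambda_i$ strictly decrease and the $\mu_j$ strictly increase, so $R_a$ determines $a$ and $\hat R_b$ determines $b$.

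To a dominant $\chi$ we attach two paths made of unit steps to the right (H-steps) and down (V-steps).
\begin{itemize}
\item The path $A$ has the $n$ V-steps from $(a_i,i)$ to $(a_i,i-1)$, and all its other steps are horizontal.
\item The path $B$ has the $m$ H-steps from $(j-1,b_j+n)$ to $(j,b_j+n)$, and all its other steps are vertical.
\end{itemize}
These are the lines $\Gamma_a$ and $\hat\Gamma_b$ of \cite{Se}. Position maps each path bijectively onto $\mathbb R$. We identify a step with its type together with its image, an interval of length $1$ or $\kappa$. A vertex is a VH-corner if it ends a V-step and begins an H-step, and HV-corners are defined similarly. The function $R_a$ has simple zeros at the VH-corners of $A$, simple poles at its HV-corners, and no other zeros or poles. The same holds for $\hat R_b$ and $B$.

Let $h(\xi)$ be the height of $B$ minus the height of $A$ over the position $\xi$. This function increases where $A$ is vertical and $B$ is horizontal, decreases in the opposite case, and is constant elsewhere. It tends to $\mp\infty$ as $\xi\to\pm\infty$. Put $\Omega=q\mathbb Z$ if $k=-p/q$ in lowest terms, and $\Omega=\{0\}$ if $k\notin\mathbb Q$.

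The points of $A$ and $B$ over $\xi$ differ by an integer vector if and only if $h(\xi)\in\Omega$. So the ends of a connected component of $\{\xi:h(\xi)\notin\Omega\}$ are vertices of both paths, and there are no common vertices inside it. Outside these components the two paths have the same steps.

\begin{definition}
A \emph{loop} is a bounded component of $\{\xi:h(\xi)\notin\Omega\}$. The parts of the two paths over it are its \emph{arcs}. The \emph{lower} arc begins with a V-step and the \emph{upper} arc with an H-step. A loop is \emph{contractible} if $h$ has equal values at its ends, and \emph{winding} otherwise. For a loop $\beta$ we put $\sigma_\beta(\chi)=1$ if the lower arc belongs to $A$, and $\sigma_\beta(\chi)=0$ otherwise.
\end{definition}

The arcs of a contractible loop have the same number of V-steps and the same number of H-steps, and both numbers are positive. Winding loops exist only for $k=-p/q$, and then there are infinitely many. The lower arc of a winding loop has $q$ more V-steps and $p$ fewer H-steps than the upper arc.

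Let $N_1(\chi)$ and $N_0(\chi)$ count the contractible loops with $\sigma_\beta=1$ and $\sigma_\beta=0$ respectively. Let $N_*(\chi)$ count the winding loops with $\sigma_\beta=1$. These numbers are finite, since each such loop contains a V-step of $A$. By (\ref{lpm}), $r^-$ counts the pairs of a V-step of $A$ and an H-step of $B$ with a common beginning. Equivalently, it counts the loops at whose left end $h$ increases. In the same way $r^+$ counts the loops at whose right end $h$ increases. Hence
\begin{equation}\label{count}
r^-=N_1+N_*,\qquad r^+=N_0+N_*,\qquad\omega:=r^--r^+=N_1-N_0 .
\end{equation}

\begin{proposition}\label{classes}
Two dominant weights are equivalent if and only if their pairs of paths have the same multiset of steps. The class of $\chi$ is obtained by interchanging the two arcs in a finite set of loops, in all ways that preserve $N_*$.
\end{proposition}

\begin{proof}
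Write $V_A,H_A,V_B,H_B$ for the indicator functions of the parts of $\mathbb R$ covered by the corresponding steps. The divisor of $R_a\hat R_b$ records the jumps of the compactly supported function
$$
H_B-V_A=1-V_A-V_B=H_A+H_B-1 .
$$
So equivalence means equality of $V_A+V_B$ and of $H_A+H_B$. The paths of any two weights have the same steps outside a bounded set, and indicator functions of distinct intervals of equal length are linearly independent. This proves the first statement.

Now let $\tilde A,\tilde B$ be the paths of an equivalent weight. No step of $A$ or $B$ contains a common vertex of $A$ and $B$ in its interior. So $\tilde A$ passes through all common vertices and follows one arc in each loop. It agrees with $A$ near $\pm\infty$, and $\tilde B$ consists of the remaining steps. Conversely, a finite interchange of arcs gives the paths of a dominant weight exactly when it keeps $n$ V-steps in $A$ and $m$ H-steps in $B$. This means that it preserves $N_*$.
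\end{proof}

In particular the loops and the number $N_*$ depend only on the class.

\begin{corollary}\label{finite}
Let $E$ be a class with $r$ contractible loops. Then $r=\max_E\omega$. The class is finite if and only if $N_*=0$, and also if and only if it contains a regular weight $\chi$. In this case $\chi$ is unique, $r=r^-(\chi)$ and $|E|=2^r$. Infinite classes exist if and only if $k$ is special.
\end{corollary}

\begin{proof}
All statements but the last follow from Proposition \ref{classes} and (\ref{count}). A winding loop with $\sigma_\beta=1$ contains at least $q$ V-steps of $A$ and at least $p$ H-steps of $B$, so it exists only for special $k$. If $k$ is special, then for $\chi=0$ the interval $(-\kappa n,p-\kappa n)$ is such a loop.
\end{proof}

We call $\chi$ \emph{typical} if $r^+(\chi)=r^-(\chi)=0$. Its class is then $\{\chi\}$.

A \emph{move} is a passage $\chi\to\chi'=\chi\pm\varepsilon_i$ between dominant weights. Adding $\varepsilon_i$ turns a VH-corner $c$ of one path into an HV-corner $c+1+k$, and multiplies $R_a\hat R_b$ by $g(u-c)$. Here $c=\lambda_i$ if $i\le n$, and $c=\mu_{i-n}$ otherwise. We call $c$ the \emph{content} of this move and of its inverse. The path changes only over the interval $I_c=(c-\kappa,c+1)$.

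A move is \emph{raising} if it increases some $a_i$ or decreases some $b_j$, and \emph{lowering} otherwise. A raising move decreases $h$ and a lowering move increases it. A move is \emph{collapsing} if after it both paths have the same two steps over $I_c$.

\begin{lemma}\label{mono}
A non-collapsing raising move does not decrease $N_1$. A non-collapsing lowering move does not decrease $N_0$.
\end{lemma}

\begin{proof}
Let a raising move change $h$ to $h'\le h$. Let $\beta$ be a contractible loop with $\sigma_\beta=1$, and let $y_0$ be the value of $h$ at its ends. If $h'>y_0$ somewhere on $\beta$, then $\beta$ contains a component of $\{h'>y_0\}$. This component is a contractible loop of the new weight with $\sigma=1$.

Otherwise $h'\ne h$ everywhere on $\beta$, so $\beta\subset I_c$. Each arc contains steps of both types, so $\beta=I_c$ and the arcs are VH and HV. The move is then collapsing. The second statement is proved in the same way, with $-h$ in place of $h$.
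\end{proof}

\begin{lemma}\label{reach}
Every dominant weight is obtained from a typical one by a sequence of non-collapsing raising moves.
\end{lemma}

\begin{proof}
Mark the V-steps of $A$ and the H-steps of $B$, and put $\ell=\max(1,\kappa)$. Suppose that a marked step begins at $\xi$ and no marked step begins in $[\xi-\ell,\xi)$. The preceding step of the same path is then unmarked, and we can interchange the two. This shifts the marked step to the left by $1$ or $\kappa$. The inverse operation is a raising move. It is non-collapsing, since otherwise the unmarked step would also belong to the other path, where it is marked.

Order the marked steps by their beginnings. Push the first one very far to the left. Then push the second far to the left, stopping well before it reaches the first, and so on. In the end the marked steps are pairwise disjoint, so the weight is typical.
\end{proof}

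\section{Deformed eigenfunctions and Pieri formula}

Let $K=\mathbb C(t)$, let $\cO\subset K$ be the ring of functions regular at $t=0$, and let $\ord$ be the order at $t=0$. Write $\chi'\preceq\chi$ if $\chi-\chi'$ is a sum of positive roots $\varepsilon_i-\varepsilon_j$, $i<j$. A set $\{\chi':\chi'\preceq\chi\}$ will be called a \emph{cone}.

Expand the coefficients of our operators in powers of the $x_j/x_i$ with $i<j$. The operators then act on formal series supported in a finite union of cones. For $S=\mathbb C,\cO,K$ let $\cM(S)$ be the space of $S_n\times S_m$-invariant series of this kind with coefficients in $S$. Its elements are sums $\sum c_\chi m_\chi$ over dominant $\chi$, where $m_\chi$ is the orbit sum of $x^\chi$.

The \emph{odd degree} is the degree in $x_{n+1},\dots,x_{n+m}$, so the odd degree of $\chi$ is $\sum b_j$. A cone contains only finitely many dominant weights whose odd degree is at most a given number. Hence the components of $f\in\cM(S)$ with respect to the odd degree are Laurent polynomials. We call the lowest nonzero one the \emph{leading component}.

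The space $\cM(S)$ is stable under $p_{\pm1}$ and $\cD$. To see the latter, consider columns $(f_i)$ of series with Laurent polynomial components such that $\pi f_i=f_{\pi(i)}$ for $\pi\in S_n\times S_m$. The matrix $L$ preserves this set of columns. Indeed, $x_i-x_j$ divides $f_i-f_j$ if $i,j$ lie in the same group of indices. For $i,j$ in different groups the expansions of $x_i/(x_i-x_j)$ are equivariant, and their components are monomials.

On $\cM(\cO)$ and $\cM(K)$ we let $\cD$ act after conjugation by $(x_1\cdots x_n)^t$. In other words, $d_i$ is replaced by $d_i+t$ for $i\le n$. This preserves the identities of Section 2, and modulo $t$ it gives the original action on $\cM(\mathbb C)\supset\Lambda$. For $D\in\cD\otimes\cO$ we have
$$
Dm_\chi=D(\chi)m_\chi+\sum_{\chi'\prec\chi}c_{\chi'}m_{\chi'},
$$
where the character $D\mapsto D(\chi)\in\cO$ sends $R(u)$ to $R^t_\chi(u)=R_a(u-t)\hat R_b(u)$.

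The same triangularity holds for $(n,0)$ and $(0,m)$ variables with $t=0$. Since $R_a$ determines $a$ and $\hat R_b$ determines $b$, it gives bases of eigenfunctions $P_a(x_1,\dots,x_n)$ and $\hat P_b(x_{n+1},\dots,x_{n+m})$ with complex coefficients. These are the monic Jack polynomials.

\begin{proposition}\label{Phi}
For each dominant $\chi$ there is a unique joint eigenfunction $\Phi_\chi=m_\chi+\sum_{\chi'\prec\chi}c_{\chi'}m_{\chi'}$ in $\cM(K)$. Its leading component is $P_a\hat P_b$.
\end{proposition}

\begin{proof}
The function $R^t_\chi$ determines $R_a$ and $\hat R_b$, and hence $\chi$. Restrict to the series supported in one cone, and factor out the terms of odd degree greater than $d$. We obtain commuting triangular matrices of finite size with distinct joint eigenvalues. Letting $d$ grow, we get existence and uniqueness.

The part of $\sL$ that preserves the odd degree is block upper triangular. Its diagonal blocks are $\sL^{(n,0)}+t$ and $\sL^{(0,m)}+kn$, and its remaining block is the corresponding block of $kee^*$. So the part of $R(u)$ that preserves the odd degree is $R^{(n,0)}(u-t)R^{(0,m)}(u-kn)$. The products $P_a\hat P_b$ form an eigenbasis of this operator, with the distinct eigenvalues $R^t_\chi$. The last statement follows.
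\end{proof}

Every element of $\cM(K)$ is uniquely a sum $\sum c_\chi\Phi_\chi$ supported in a finite union of cones. For a move of content $c$ put $\tilde c=c+t$ if it changes $A$, and $\tilde c=c$ if it changes $B$. Let
$$
C(\chi)=\prod_\alpha\frac{l^-_\alpha(\chi)+t}{l^+_\alpha(\chi)+t},\qquad\text{so that}\quad\ord C(\chi)=\omega(\chi).
$$

\begin{proposition}\label{Pieri}
We have $p_{\pm1}\Phi_\chi=\sum V(\chi,\chi')\Phi_{\chi'}$, where the sum is over the moves $\chi\to\chi'=\chi\pm\varepsilon_i$. For a raising move $\chi\to\chi'$,
\begin{equation}\label{V}
V(\chi,\chi')\in\mathbb C^\times,\qquad V(\chi',\chi)\in\mathbb C^\times\cdot C(\chi')/C(\chi).
\end{equation}
The products $W(\chi,\chi')=V(\chi,\chi')V(\chi',\chi)$ satisfy
\begin{equation}\label{W}
\sum_{\chi'=\chi-\varepsilon_i}\frac{W(\chi,\chi')}{u-\tilde c}-\sum_{\chi'=\chi+\varepsilon_i}\frac{W(\chi,\chi')}{u-\tilde c}=\Psi(u)(\chi).
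\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Phi_{\chi'}$ occurs in $p_1\Phi_\chi$. The operation $\delta$ multiplies the corresponding matrix entry by a scalar $c'$, so (\ref{r1}) gives $R^t_{\chi'}(u)=g(u-c')R^t_\chi(u)$. The zeros and poles of $g(u-c')$ lie in one coset of $\mathbb Z+k\mathbb Z$. This coset must be $t+\mathbb Z+k\mathbb Z$ or $\mathbb Z+k\mathbb Z$.

In the first case $b'=b$ and $R_{a'}(u)=g(u-c)R_a(u)$ with $c=c'-t$. By multiplicative independence, $\{\lambda'_i\}$ arises from $\{\lambda_i\}$ by replacing $c$ with $c+1$. Both sequences decrease, so $a'_i\ge a_i$ for all $i$, and the sum grows by $1$. Thus $\chi\to\chi'$ is a move and $c'=\tilde c$. In the second case $a'=a$ and one $\mu_j$ is replaced by $\mu_j+k$, with the same conclusion.

For $p_{-1}$ we use (\ref{r2}) and $g(1+k-u)=g(u)$. These give the same equation with $\chi$ and $\chi'$ interchanged. The diagonal entry of (\ref{r3}) is now (\ref{W}).

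The poles $\tilde c$ in (\ref{W}) are distinct, so $W$ is found by taking residues. Let $\chi'=\chi+\varepsilon_i$. If $k=-1$, then $W=1$ and $C=1$. Let $k\ne-1$ and $i\le n$. The function $R_a$ has a simple zero at $c$. It is finite and nonzero at $c+1+k$, because $c$ is the only vertex of $A$ in $I_c$. So, up to a nonzero complex factor, $W$ equals
$$
\frac{\hat R_b(\lambda_i+t+1+k)}{\hat R_b(\lambda_i+t)}=\frac{C(\chi')}{C(\chi)},
$$
where we used (\ref{lpm}). For $i=n+j$ we get in the same way
$$
\frac{R_a(\mu_j-t+1+k)}{R_a(\mu_j-t)}=\frac{C(\chi)}{C(\chi')}.
$$
Hence $W(\chi,\chi')\in\mathbb C^\times\cdot C(\chi')/C(\chi)$ for every raising move $\chi\to\chi'$.

Finally, compare the leading components in the expansion of $p_{\pm1}\Phi_\chi$. The coefficients of the raising moves are the coefficients of $(x_1+\dots+x_n)P_a$ and of $k^{-1}(x_{n+1}^{-1}+\dots+x_{n+m}^{-1})\hat P_b$ in the Jack bases. So they lie in $\mathbb C$, and they are nonzero because $W\ne0$.
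\end{proof}

\section{Projectors and translation operators}

A $K$-valued function $\varphi$ on dominant weights acts on $\cM(K)$ by $\Phi_\chi\mapsto\varphi(\chi)\Phi_\chi$. Functions on a class $E$ are extended by zero.

\begin{definition}
A function $\varphi$ is \emph{admissible} if on every finite set of dominant weights it agrees with $\chi\mapsto D(\chi)$ for some $D\in\cD\otimes\cO$. We denote by $\mathcal H$ the algebra generated by $p_{\pm1}$ and the admissible functions.
\end{definition}

\begin{lemma}\label{H}
Every $T\in\mathcal H$ preserves $\cM(\cO)$. Its reduction $\bar T$ modulo $t$ preserves $\Lambda$ and $\tilde\Lambda$. If $\varphi$ is admissible and $f\in\Lambda$, then $\bar\varphi f\in\cD f$.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible and $f\in\cM(\cO)$. For each $d$ there is $D\in\cD\otimes\cO$ with $\varphi f\equiv Df$ modulo terms of odd degree greater than $d$. Hence $\varphi f\in\cM(\cO)$. If $f\in\Lambda$, the space $\cD f+\mathbb C\bar\varphi f$ is finite-dimensional. For large $d$ the congruence therefore gives $\bar\varphi f=\bar Df\in\cD f$. The rest follows from Theorem \ref{known} and Lemma \ref{tilde}.
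\end{proof}

For $F\in\cO[u]$ let $D_F\in\cD\otimes\cO$ be the coefficient of $u^{-1}$ in $F(u)R'(u)/R(u)$. The $D_F$ with $F\in\mathbb C[u]$ generate $\cD$, and
$$
D_F(\chi)=\sum_i\big(F(\lambda_i+t)-F(\lambda_i+k+t)\big)+\sum_j\big(F(\mu_j)-F(\mu_j+1)\big).
$$
If the shifts by $t$ are omitted, this expression depends only on the class of $\chi$. Write $F(u+t)-F(u)=tQ(u)$. The shifts contribute $t\sum_i(Q(\lambda_i)-Q(\lambda_i+k))$, which is $t$ times the sum of the increments of $Q$ along the V-steps of $A$.

For a loop $\beta$, let $\ell_\beta(Q)$ be the sum of the increments of $Q$ along the V-steps of the lower arc, minus the same sum for the upper arc. On each class $E$ we obtain
\begin{equation}\label{DF}
D_F(\chi)=\mathrm{const}+t\sum_\beta\sigma_\beta(\chi)\,\ell_\beta(Q),\qquad\mathrm{const}\in\cO .
\end{equation}

\begin{lemma}\label{adm}
For each class $E$ the functionals $\ell_\beta$ on $\mathbb C[u]$ are linearly independent. The following functions are admissible:

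$a)$ the indicator function $1_E$;

$b)$ $1_E/\varphi$, if $\varphi$ is admissible and takes values in $\cO^\times$ on $E$;

$c)$ the function $z_\beta=t\sigma_\beta$ on $E$, for each loop $\beta$;

$d)$ for $c\in\mathbb C$ and $l=0,1$, the function $\chi\mapsto\sum\pm(\tilde c-c)^lW(\chi,\chi')$, where the sum is over the moves from $\chi$ of content $c$ and the signs are as in $(\ref{W})$.
\end{lemma}

\begin{proof}
Consider the indicator function of the V-steps of the lower arc of $\beta$, minus that of the upper arc. This step function on $\mathbb R$ is nonzero and supported on $\beta$. So these functions are linearly independent for different $\beta$. Up to sign, $\ell_\beta$ is the combination of point evaluations whose coefficients are the jumps of this function. Evaluations at distinct points are independent, and the first statement follows.

Now fix a finite set $S$ of weights.

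$a)$ For $\chi\in E$ and $\chi'\notin E$ there is $D\in\cD$ with $D(\chi)-D(\chi')\in\cO^\times$. Multiply the elements $(D-D(\chi'))/(D(\chi)-D(\chi'))$ over $\chi'\in S\setminus E$. The product $\pi_\chi$ equals $1$ at $\chi$ and $0$ on $S\setminus E$. Then $1-\prod_{\chi\in S\cap E}(1-\pi_\chi)$ agrees with $1_E$ on $S$.

$b)$ On $S\cap E$ we have $\prod_{\chi\in S\cap E}(\varphi-\varphi(\chi))=0$. The constant term is a unit, so $1/\varphi$ is a polynomial in $\varphi$ over $\cO$ there.

$c)$ Only finitely many $\sigma_\gamma$ are nonzero on $S\cap E$. Choose $Q\in\mathbb C[u]$ with $\ell_\beta(Q)=1$ and $\ell_\gamma(Q)=0$ for the other such $\gamma$. Solve $F(u+t)-F(u)=tQ(u)$ in $\mathbb C[t,u]$, and use (\ref{DF}) and $a)$.

$d)$ By (\ref{W}), for every $F\in\cO[u]$ the sum $\sum\pm F(\tilde c)W(\chi,\chi')$ over all moves from $\chi$ is the value at $\chi$ of an element of $\cD\otimes\cO$. Choose $F\equiv(u-c)^l$ modulo $(u-c)(u-c-t)$, and $F\equiv0$ modulo $(u-c')(u-c'-t)$ for the other contents $c'$ of moves from $S$. This is possible by the Chinese remainder theorem.
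\end{proof}

Put $\cM_E=1_E\cM(\cO)$. For two classes $E,E'$ we have the \emph{translation operators} $1_{E'}\,p_{\pm1}1_E\in\mathcal H$. All moves from $E$ to $E'$ have the same content, because $\theta_{E'}(R(u))/\theta_E(R(u))=g(u-c)^{\pm1}$. By Proposition \ref{classes}, either all of them are collapsing or none is.

We shall use twice the following consequence of Proposition \ref{Pieri}. Let $\chi\to\chi'=\chi\pm\varepsilon_i$ be a raising move from $E$ to $E'$. Then
\begin{equation}\label{lead}
1_{E'}p_{\pm1}1_E(\Phi_\chi+\cdots)=V(\chi,\chi')\Phi_{\chi'}+\cdots,
\end{equation}
where on each side the dots stand for a combination of $\Phi$'s of greater odd degree. Indeed, a lowering move of the same sign ends at an odd degree greater by one.

\begin{proposition}\label{dec}
We have $\Lambda=\bigoplus_E\Lambda(E)$, and $\bar1_E$ is the projector onto $\Lambda(E)$. If $E$ is finite, then $\dim\Lambda(E)=|E|$ and $\Lambda(E)\subset\tilde\Lambda$. If $E$ is infinite, then $\Lambda(E)$ is infinite-dimensional.
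\end{proposition}

\begin{proof}
Let $f\in\Lambda$. Choose $d$ such that no nonzero element of $\cD f$ has all its terms in odd degrees greater than $d$. Let $S$ be the finite set of dominant weights of odd degree at most $d$ in the cones supporting $f$. Then $\bar1_Ef=0$ if $E\cap S=\emptyset$, and
$$
f=\sum_E\bar1_Ef,\qquad(D-\theta_E(D))^{|S|}\,\bar1_Ef=0\quad(D\in\cD).
$$
Indeed, these equalities between elements of $\cD f$ hold in odd degrees at most $d$. This proves the first statement. The module $\cM_E$ is torsion-free of rank $|E|$ when $E$ is finite, so then $\dim\Lambda(E)\le|E|$.

Let $\mathcal Y$ be the set of $\chi$ for which $\tilde\Lambda$ contains an element with leading component $P_a\hat P_b$. After applying $\bar1_E$, we may take this element in $\Lambda(E)$, where $E$ is the class of $\chi$. It remains to show that $\mathcal Y$ contains all dominant weights.

Clearly $0\in\mathcal Y$. By (\ref{lead}) and Lemma \ref{H}, $\mathcal Y$ is closed under raising moves. It is also closed under all moves between typical weights. In that case both classes are singletons, and $V\in\cO^\times$ by (\ref{V}).

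Given $\chi$, choose $b_0\ge\max(0,b_1)$, and then $a_0\le\min(0,a_n)$ with $a_0<-\kappa(b_0+n)$. Raising moves lead from $0$ to the weight with all $a_i=0$ and all $b_j=-n-1$. Now decrease all the $a_i$ to $a_0$, and after that increase all the $b_j$ to $b_0$. During these two stages the V-steps of $A$ lie strictly to the left of the H-steps of $B$, so the weights are typical. Raising moves then lead to $\chi$.
\end{proof}

The next proposition shows that winding loops alone cause no poles. It is the key to the infinite classes.

\begin{proposition}\label{reg}
If a class $E$ has no contractible loops, then $\Phi_\chi\in\cM(\cO)$ for all $\chi\in E$.
\end{proposition}

\begin{proof}
We first show that for \emph{every} dominant $\chi$ there is a finite sum
\begin{equation}\label{v}
v_\chi=\Phi_\chi+\sum_\eta c_\eta\Phi_\eta\in\cM(\cO),\qquad\ord c_\eta\ge-N_1(\eta),
\end{equation}
where the weights $\eta$ are equivalent to $\chi$ and have greater odd degree.

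For typical $\chi$ take $v_\chi=1_{\{\chi\}}m_\chi=\Phi_\chi$. By Lemma \ref{reach} it suffices to pass from $\chi$ to $\chi'$ along a non-collapsing raising move. Let $E_1,E_2$ be the classes of $\chi,\chi'$, and put
$$
v_{\chi'}=V(\chi,\chi')^{-1}\,1_{E_2}\,p_{\pm1}v_\chi\in\cM(\cO).
$$
By (\ref{lead}) this has the required shape. The bound on the coefficients follows once we know that
$$
\ord V(\eta,\eta')\ge N_1(\eta)-N_1(\eta')
$$
for each move $\eta\to\eta'$ from $E_1$ to $E_2$. Every such move is non-collapsing. If it is raising, the left side is $0$ and the right side is at most $0$ by Lemma \ref{mono}. If it is lowering, then (\ref{V}) and (\ref{count}) give
$$
\ord V(\eta,\eta')=\omega(\eta)-\omega(\eta')=\big(N_1(\eta)-N_1(\eta')\big)+\big(N_0(\eta')-N_0(\eta)\big).
$$
The last bracket is non-negative by the same lemma. This proves (\ref{v}).

On the class $E$ we have $N_1=0$, so all $c_\eta$ lie in $\cO$. Iterating (\ref{v}), we can write $\Phi_\chi$ as a finite $\cO$-linear combination of the $v_\eta$, up to terms of arbitrarily high odd degree. Hence all coefficients of $\Phi_\chi$ lie in $\cO$.
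\end{proof}

\section{Structure of the generalised eigenspaces}

The functions $z_\beta$ satisfy $z_\beta^2=tz_\beta$. So the $\bar z_\beta$ are commuting operators on $\Lambda(E)$ with square zero.

\begin{thm}\label{free}
Let $\beta_1,\dots,\beta_r$ be the contractible loops of a class $E$.

$1)$ Every function $E\to\cO$ that depends only on the $\sigma_\gamma$ with $\gamma$ winding preserves $\cM_E$.

$2)$ The operators $\bar z_{\beta_1},\dots,\bar z_{\beta_r}$ make $\Lambda(E)$ a free $\mathfrak A_r$-module.
\end{thm}

\begin{proof}
Draw the two arcs of a contractible loop from a common starting point. They end at a common point and enclose a positive number of unit squares, which we call the area of the loop. We use induction on the total area of $\beta_1,\dots,\beta_r$.

If $r=0$, the second statement is trivial. By Proposition \ref{reg} and triangularity, $\cM_E$ consists of the sums $\sum_{\chi\in E}c_\chi\Phi_\chi$ with $c_\chi\in\cO$. This gives the first statement. Now let $r>0$ and $\beta=\beta_r$.

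\smallskip
\emph{Case 1: the area of $\beta$ is greater than $1$.}
Draw the arcs from the origin. Let the lower arc begin with $i$ V-steps followed by an H-step, and let the upper arc begin with $j$ H-steps followed by a V-step. Then $(i,j)\ne(1,1)$.

Suppose that $j\ge2$, and turn the first corner of the lower arc into an HV-corner. The new vertex is $(1,1-i)$, while the upper arc meets the line $x=1$ only at $(1,0)$. So for $i\ge2$ the arcs still meet only at their ends. For $i=1$ they acquire one common initial step and then bound a single loop. If $j=1$, we flip the first corner of the upper arc instead, with a symmetric result.

In each case the distance between the arcs does not increase. So $\beta$ is replaced by one contractible loop of area smaller by one, and the other loops do not change. Let $c$ be the content of the flip. By Proposition \ref{classes}, the flip gives a bijection $\chi\mapsto\chi'$ from $E$ onto a class $E'$, and this bijection preserves all the $\sigma$'s.

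The other arc has no corner spanning $I_c$, since otherwise $\beta=I_c$ would have area $1$. So $\chi\to\chi'$ is the only move of content $c$ from $\chi$, and its inverse is the only such move from $\chi'$. Let $T$ and $T'$ be the translation operators from $E$ to $E'$ and back. Then
$$
T\Phi_\chi=V(\chi,\chi')\Phi_{\chi'},\qquad T'\Phi_{\chi'}=V(\chi',\chi)\Phi_\chi .
$$
So $T'T$ is the function $\chi\mapsto W(\chi,\chi')$ on $E$. It is admissible by Lemma \ref{adm}$\,d)$. Its values lie in $\cO^\times$ by (\ref{V}), since $\omega(\chi)=\omega(\chi')$.

Hence $T$ has the two-sided inverse $(T'T)^{-1}T'\in\mathcal H$. It gives isomorphisms $\cM_E\cong\cM_{E'}$ and $\Lambda(E)\cong\Lambda(E')$, and it commutes with all functions of the $\sigma$'s. Both statements follow from those for $E'$.

\smallskip
\emph{Case 2: the area of $\beta$ is $1$.}
Then $\beta=I_c$ and its arcs are VH and HV. Flipping the lower arc removes $\beta$ and gives a two-to-one map from $E$ onto a class $E'$, which preserves the remaining $\sigma$'s. Denote the preimages of $\chi'\in E'$ by $\chi^0$ and $\chi^1$, according to the value of $\sigma_\beta$. The moves $\chi^1\to\chi'$ and $\chi'\to\chi^0$ are raising, and
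$$
\omega(\chi^1)-1=\omega(\chi')=\omega(\chi^0)+1 .
$$
By (\ref{V}), the functions $W_0=W(\chi',\chi^0)$ and $W_1=W(\chi',\chi^1)$ on $E'$ have order $-1$ at every $\chi'$. By Lemma \ref{adm}$\,d)$, the functions $W_0+W_1$ and $tW_1$ are admissible.

Put $T=1_{E'}p_11_E$ and $T'=1_Ep_{-1}1_{E'}$, and define
\begin{align*}
\iota&:\cM_{E'}\oplus\cM_{E'}\to\cM_E,&\iota(f_1,f_2)&=T'f_1+z_\beta T'f_2,\\
\jmath&:\cM_E\to\cM_{E'}\oplus\cM_{E'},&\jmath(f)&=(Tf,\,Tz_\beta f).
\end{align*}
By Proposition \ref{Pieri},
$$
\jmath\,\iota=\begin{pmatrix}W_0+W_1&tW_1\\ tW_1&t^2W_1\end{pmatrix},\qquad\det(\jmath\,\iota)=t^2W_0W_1 .
$$
The entries are admissible and the determinant takes values in $\cO^\times$. So $(\jmath\,\iota)^{-1}\jmath$ is a left inverse of $\iota$ with entries in $\mathcal H$. Over $K$, for each $\chi'$, the maps $\iota$ and $\jmath$ act between the two-dimensional spaces $(K\Phi_{\chi'})^2$ and $K\Phi_{\chi^0}\oplus K\Phi_{\chi^1}$. Therefore it is also a right inverse.

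Thus $\iota$ is an isomorphism, and it commutes with all functions of the $\sigma_\gamma$, $\gamma\ne\beta$. This proves the first statement. By Lemma \ref{H}, reduction modulo $t$ gives
$$
\Lambda(E)\cong\Lambda(E')\otimes\mathbb C[\bar z_\beta]/(\bar z_\beta^2),
$$
compatibly with $\bar z_{\beta_1},\dots,\bar z_{\beta_{r-1}}$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1) follows from Corollary \ref{finite} and Proposition \ref{dec}.

To prove part 2), take $F\in\mathbb C[u]$ in (\ref{DF}). By Theorem \ref{free}, the sum over the winding loops maps $\cM_E$ into $t\cM_E$. Since $Q\equiv F'$ modulo $t$, on $\Lambda(E)$ we have
\begin{equation}\label{action}
D_F=\theta_E(D_F)+\sum_{i=1}^r\ell_{\beta_i}(F')\,\bar z_{\beta_i}.
\end{equation}
The $D_F$ generate $\cD$ and the $\ell_{\beta_i}$ are linearly independent. So the image of $\cD$ is the algebra generated by the $\bar z_{\beta_i}$. The space $\Lambda(E)$ is a nonzero free $\mathfrak A_r$-module, and hence this image is $\mathfrak A_r$. The rank is $1$ if $\dim\Lambda(E)=2^r$, and it is countably infinite otherwise.

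We turn to part 3). If $k$ is not special, all classes are finite and $\Lambda=\tilde\Lambda$ by Proposition \ref{dec}. Let $k=-p/q$ be special. The monomial
$$
f_0=(x_1\cdots x_n)^p(x_{n+1}\cdots x_{n+m})^{-q}
$$
lies in $\Lambda$. Substitute $x_1=\dots=x_q=z\exp(\tau)$ and $x_{n+1}=\dots=x_{n+p}=z$, and set the other variables equal to $1$. Then $p_s$ becomes $qz^s(\exp(s\tau)-1)+\mathrm{const}$. So for $f\in\tilde\Lambda$ the derivative in $\tau$ at $\tau=0$ is a linear combination of the $z^s$ with $s\ne0$. But $f_0$ becomes $\exp(pq\tau)$, whose derivative is $pq$. Hence $f_0\notin\tilde\Lambda$.

Finally, let $k=p/q>0$ in lowest terms, and take $n=2q+1$, $m=0$. The algebra $\cD$ is triangular in the basis $m_a$ of $\Lambda$, and each dominant weight has finitely many dominant weights below it. So the dimension of a generalised eigenspace is the number of dominant $a$ with a given multiset $\{\lambda_i\}$. Consider the dominant weights
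$$
a=(\eta_1,\underbrace{0,\dots,0}_{q-1},\eta_2-p,\underbrace{-p,\dots,-p}_{q-1},\eta_3-2p),
$$
where $(\eta_1,\eta_2,\eta_3)$ is a permutation of $(1,0,0)$. They have
$$
(\lambda_1,\lambda_{q+1},\lambda_{2q+1})=(\eta_1,\eta_2,\eta_3),\qquad\lambda_i=\lambda_{i+q}=k(i-1)\quad(2\le i\le q).
$$
For any weight, $\lambda_i$ modulo $\mathbb Z$ determines $i$ modulo $q$. So these three weights form a whole class.
\end{proof}

The socle of $\mathfrak A_r$ is one-dimensional, so we obtain super Jack--Laurent polynomials in the whole range of the theorem.

\begin{corollary}
Let $k\notin\mathbb Q_{\ge0}$ and let $\chi$ be a regular dominant weight. Up to a constant factor, $\Lambda$ contains exactly one joint eigenfunction of $\cD$ with character $\theta_\chi$.
\end{corollary}

\begin{remark}
Let $k=-1/2$, $n=3$, $m=2$. The weight $0$ has $N_*=N_1=1$ and $N_0=0$. So the generalised eigenspace containing the constants is a direct sum of infinitely many copies of $\mathbb C[\varepsilon]$. The non-trivial action can be seen directly: $\mathcal L_2(p_1p_{-1})=2$ and $\mathcal L_2(1)=0$. For $k=-1$ every loop is one step long and winding, so $\cD$ acts semisimply, as one expects from the supercharacters of $GL(n|m)$.
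\end{remark}

\section{Concluding remarks}

Formula (\ref{action}) and Theorem \ref{free} show that the two kinds of loops play different roles. Each contractible loop contributes one factor $\mathbb C[\varepsilon]$, while the winding loops contribute only to the multiplicity. This resembles the description of projective $GL(n|m)$-modules by Khovanov's diagram algebras \cite{BS}, with the diagrams now drawn on a cylinder.

The set $\mathbb C\setminus\mathbb Q_{\ge0}$ is the largest set of parameters on which the theorem holds for all $n$ and $m$. For fixed $n$ and $m$ it may well hold at some positive rational $k$. We have not determined these values, and our counterexample has $m=0$.

It would also be natural to look for analogues of Proposition \ref{rel} for the deformed Macdonald--Ruijsenaars operators and for the root system $BC(n,m)$.

\end{document}
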